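# Polar symplectic representations are coisotropic: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geatti and Gorodski proved that polar symplectic representations are coisotropic. Their proof rests on the Dadok–Kac theorem that the Weyl group of a polar representation is generated by reflections. We prove their theorem directly from the definition, using linear algebra and Rosenlicht's formula for the codimension of a generic orbit. The same method shows, without classification, that a saturated polar symplectic representation is an outer product of indecomposable ones.

## 1. Introduction

Let $G$ be a connected complex reductive group acting rationally on a finite-dimensional complex vector space $V$ and preserving a symplectic form $\omega$. We replace $G$ by its image, so that its Lie algebra $\mathfrak g$ lies in $\mathfrak{sp}(V)$. We write $\mathfrak g_x$ for the annihilator of $x\in V$ in $\mathfrak g$, and $E^\omega$ for the symplectic complement of a subspace $E$.

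Following [DK, GG], $V$ is *polar* if it has a *Cartan subspace*. This is a subspace $c$ of dimension $\dim V/\!\!/G$, consisting of vectors with closed orbits, such that $\mathfrak gx$ is the same for all $x$ in a dense subset of $c$. For $v$ in that subset, linearity gives $\mathfrak gc=\mathfrak gv$.

The main theorem of Geatti and Gorodski is the following.

**Theorem 1** ([GG, Theorem 1]). *A polar symplectic representation with $V^G=0$ is coisotropic. That is, $(\mathfrak gy)^\omega\subset\mathfrak gy$ for all $y$ in a dense Zariski-open subset of $V$.*

Trivial summands are discarded at the start of the proof in [GG]. They must be, since $V^G$ lies in $(\mathfrak gy)^\omega$ and meets $\mathfrak gy$ only in $0$. For arbitrary $V^G$ we prove that $(\mathfrak gy)^\omega\subset\mathfrak gy\oplus V^G$ for generic $y$.

### Previous work

Coisotropic representations were studied and classified by Knop [K1, K2]. Podestà and Thorbergsson [PT] proved an analogue of Theorem 1 for irreducible compact homogeneous Kähler manifolds. To my knowledge, the only earlier proof of Theorem 1 is that of [GG, §3]. Besides standard facts on rational invariants, it uses three parts of the Dadok–Kac structure theory:

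1. The Weyl group $W=N_G(c)/Z_G(c)$ is generated by unitary reflections [DK, Lemma 2.7, Theorem 2.10]. Through the restriction theorem [DK, Theorem 2.9], this amounts to the theorem that $\mathbb C[V]^G$ is a polynomial ring.
2. If $V^G=0$, then $c^W=0$ [DK, Lemma 2.11, Proposition 2.13].
3. There is a decomposition $V=c\oplus\mathfrak gv\oplus U$ with $U/\!\!/G_v$ a point [DK, Corollary 2.5]. When generic orbits are not closed, the $G_v$-module $U$ is then analysed separately.

### What is new

The proof in Section 2 uses none of these results, and it does not distinguish between stable and unstable representations. The obstruction to coisotropy is an antilinear map $J:c\to c$. If $J\ne0$, one eigenvector turns any nonzero vector in its image into another with a larger stabilizer, which is absurd. This replaces the Weyl group altogether. The only theorem of invariant theory that we quote for Theorem 1 is the following, which [GG] also needs.

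**Rosenlicht's formula** [PV, §2.3]. *The codimension of a generic $G$-orbit in $V$ equals the transcendence degree of the field $\mathbb C(V)^G$ over $\mathbb C$.*

Section 3 is an application and is not needed for Theorem 1. It gives a short proof of the product statement in [GG, Theorem 2], which was obtained there case by case from Knop's tables.

Several ingredients are known, and are reproved here. The use of a shortest vector to obtain $c\perp\mathfrak gc$ comes from [KN] and [DK, Lemma 2.1]. Equation (5) is an infinitesimal form of the fact that slice representations are polar [DK, Theorem 2.4]. An antilinear map like our $\varepsilon$ is used in [GG], as is self-duality, applied there to $U$.

## 2. Proof of Theorem 1

Fix a maximal compact subgroup $K\subset G$ and a $K$-invariant Hermitian inner product on $V$, linear in the first variable. The symbol $\perp$ refers to this product. Since $\mathfrak g$ is closed under the adjoint $\xi\mapsto\xi^*$,

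$$a\perp\mathfrak gb\iff b\perp\mathfrak ga.\tag{1}$$

Define an antilinear bijection $\varepsilon:V\to V$ by $\langle a,b\rangle=\omega(a,\varepsilon b)$. It commutes with $K$. Directly from the definition, for $\xi\in\mathfrak g$ and any subspace $E$,

$$\xi\varepsilon=-\varepsilon\xi^*,\qquad \langle\varepsilon a,b\rangle=-\langle\varepsilon b,a\rangle,\qquad (E^\perp)^\omega=\varepsilon E.\tag{2}$$

The orbit $Gv$ is closed. After translating $c$ and $v$ by an element of $G$, we may therefore assume that $v$ is a shortest vector in its orbit. Differentiating the length gives $v\perp\mathfrak gv=\mathfrak gc$. By (1), $c\perp\mathfrak gv$, that is,

$$c\perp\mathfrak gc.\tag{3}$$

### Step 1. A generic orbit contains a point $y$ with $\mathfrak gy=c^\perp$.

Write an invariant rational function as $p/q$ in lowest terms. By unique factorization, $p$ and $q$ transform under $G$ by the same character $\chi$. The nonzero polynomial $r(a)=\overline{q(\varepsilon a)}$ transforms under $K$ by $\bar\chi=\chi^{-1}$. So $pr$ and $qr$ are invariant under $K$, hence under $G$. Thus $\mathbb C(V)^G$ is the field of fractions of $\mathbb C[V]^G$. By Rosenlicht's formula, generic orbits have codimension $\dim V/\!\!/G=\dim c$.

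Put $N=(\mathfrak gc)^\perp$. The differential of the action map $G\times N\to V$ at $(1,v)$ has image $\mathfrak gv+N=V$. Hence a generic orbit contains a point $y\in N$. By (1), $\mathfrak gy\subset c^\perp$, and equality follows by comparing codimensions. ∎

Fix such a point $y$. By (2), $(\mathfrak gy)^\omega=\varepsilon c$, so we must show that $\varepsilon c\subset c^\perp$. For $x\in c$, let $Jx$ be the orthogonal projection of $\varepsilon x$ to $c$. **It remains to prove that $J=0$.**

### Step 2. For every $x\in c$, we have $\mathfrak g_x\,Jx=0$ and $\mathfrak g\,Jx\subset\mathfrak gx$.

Put $\mathfrak h=\mathfrak g_x$. For $\xi\in\mathfrak g$, (3) gives

$$\|\xi x\|^2-\|\xi^*x\|^2=\langle[\xi^*,\xi]x,x\rangle=0.$$

So $\mathfrak h^*=\mathfrak h$, and orthogonal complements of $\mathfrak h$-stable subspaces are $\mathfrak h$-stable.

If $z\in c$ and $\mathfrak hz=0$, then $\mathfrak gz$ is $\mathfrak h$-stable and orthogonal to $y$. Therefore

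$$\mathfrak gz\perp\mathfrak hy\qquad\text{whenever }z\in c\text{ and }\mathfrak hz=0.\tag{4}$$

In particular, $\mathfrak gx$ and $\mathfrak hy$ are orthogonal subspaces of $c^\perp=\mathfrak gy$. The codimension of $\mathfrak hy$ in $\mathfrak gy$ is at most $\dim\mathfrak g/\mathfrak h=\dim\mathfrak gx$. So we have an orthogonal decomposition

$$c^\perp=\mathfrak gy=\mathfrak gx\oplus\mathfrak hy.\tag{5}$$

Now let $z$ be the component of $\varepsilon x$ orthogonal to $\mathfrak gx$. By (2), $\mathfrak h$ kills $\varepsilon x$. It preserves $\mathfrak gx$ and $(\mathfrak gx)^\perp$, so it also kills $z$. As $\mathfrak h^*=\mathfrak h$, this gives $z\perp\mathfrak hy$, and then $z\in c$ by (5). Since $\varepsilon x-z\in\mathfrak gx\subset c^\perp$, we conclude that $z=Jx$.

Finally, $\mathfrak gz$ lies in $c^\perp$ by (3) and is orthogonal to $\mathfrak hy$ by (4). Hence $\mathfrak gz\subset\mathfrak gx$ by (5). ∎

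### Step 3. The map $J$ is zero.

Suppose not. Among the nonzero vectors of the complex subspace $Jc$, choose $x=Ja$ with $\dim\mathfrak g_x$ maximal. The skew-symmetry in (2) gives

$$\langle Jx,x\rangle=0,\qquad \langle Jx,a\rangle=-\langle Ja,x\rangle=-\|x\|^2\ne0.$$

Thus $x$ and $Jx$ are linearly independent.

By Step 2, the rule $\xi x\mapsto\xi Jx$ is a well-defined linear endomorphism of $\mathfrak gx$. This space is nonzero because $V^G=0$, so the endomorphism has an eigenvector. That is, there are $\xi\in\mathfrak g$ and $t\in\mathbb C$ with

$$\xi x\ne0,\qquad \xi(Jx-tx)=0.$$

The nonzero vector $Jx-tx\in Jc$ is killed by $\mathfrak g_x$, by Step 2, and also by $\xi\notin\mathfrak g_x$. This contradicts the choice of $x$, and proves Theorem 1. ∎

**Trivial summands.** Steps 1 and 2 hold for arbitrary $V^G$. We have $V^G\subset(\mathfrak gy)^\perp=c$, so we can write $c=V^G\oplus c_0$ orthogonally. Since $\varepsilon V^G=V^G$, skew-symmetry gives $Jc_0\subset c_0$. Step 3, applied to $c_0$, gives $Jc_0=0$. Hence

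$$(\mathfrak gy)^\omega=V^G\oplus\varepsilon c_0\subset V^G\oplus\mathfrak gy.$$

## 3. Application: the product theorem without tables

The representation $V$ is *saturated* if $\mathfrak g$ is its own normalizer in $\mathfrak{sp}(V)$. Write $V=V_1\oplus\dots\oplus V_m$ as an $\omega$-orthogonal sum of indecomposable symplectic subrepresentations.

**Theorem 2** ([GG, Theorem 2, second assertion]). *If $V$ is polar and saturated, then $G=G^1\times\dots\times G^m$ with $G^i\subset Sp(V_i)$, and each $V_i$ is polar.*

The list of possible factors is extracted in [GG] from earlier classifications, and we do not rederive it.

We use one more standard fact (compare [DK, Proposition 2.2]). *If a subspace $E$ consists of vectors with closed orbits, then $E\to V/\!\!/G$ is finite.* Indeed, invariants separate closed orbits, so the homogeneous invariants of positive degree have no common zero in $E\setminus\{0\}$. This is Hilbert's criterion for finiteness. For $E=c$ the map is then surjective by dimension, so every closed orbit meets $c$.

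*Proof.* Suppose that a simple ideal $\mathfrak s\subset\mathfrak g$ acts nontrivially on both $V_1$ and $V_2$. Let $B$ be its Killing form, and define the $G$-equivariant map $\mu:V\to\mathfrak s$ by

$$B(\mu(u),\xi)=\tfrac12\omega(\xi u,u)\qquad(\xi\in\mathfrak s).$$

**(a) After possibly exchanging $V_1$ and $V_2$, there is $x\in c\cap V_1$ with $\mu(x)\ne0$.**

For $i=1,2$, choose an irreducible submodule of $V_i$ on which $\mathfrak s$ acts nontrivially, and let $\lambda_i$ be its highest weight. Then $\lambda_1\ne\lambda_2$. Otherwise there would be a nonzero equivariant map $\phi:V_1\to V_2$. Extend it by zero on the other summands, and let $\phi^\dagger$ be its $\omega$-adjoint. Then $\phi-\phi^\dagger\in\mathfrak{sp}(V)$ commutes with $\mathfrak g$ but does not preserve $V_1$, contrary to saturation.

If $2\lambda_i$ is a root, it is a dominant root of $\mathfrak s$ whose pairing with every coroot is even. It is therefore long, so it is the highest root of $\mathfrak s$. (This is the singular case of [K2].) We may thus assume that $2\lambda_1$ is not a root.

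As in [DK, Proposition 1.2], take $u=e+f$, where $e,f\in V_1$ have weights $\lambda_1,-\lambda_1$ and $\omega(e,f)=1$. Then $\omega(\xi u,u)$ vanishes for root vectors $\xi$, and equals $2\lambda_1(\xi)$ on the Cartan subalgebra. So $\mu(u)$ is the Killing dual of a nonzero weight of $\mathfrak s$, and $B(\mu(u),\mu(u))>0$. The invariant $B(\mu,\mu)$ has the same value on the closed orbit in $\overline{Gu}\subset V_1$. That orbit meets $c$, and any point of the intersection serves as $x$.

**(b) A contradiction.**

For some $\xi\in\mathfrak s$, the symmetric bilinear form $\omega(\xi a,b)$ is nonzero on $V_2$. Hence $\mu$ does not vanish identically on $V_2$. Since Step 1 applies to every generic orbit, we can choose $y$ there so that its $V_2$-component $y_2$ satisfies $\mu(y_2)\ne0$.

Projecting (5) to $V_2$ gives $\mathfrak gy_2=\mathfrak g_xy_2$, that is,

$$\mathfrak g=\mathfrak g_{y_2}+\mathfrak g_x.$$

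So the product of stabilizers $G_{y_2}G_x$ is dense in $G$. The function $g\mapsto B(g\mu(x),\mu(y_2))$ is constant on this product, hence on $G$. Therefore $\mu(y_2)$ is $B$-orthogonal to all the vectors $g\mu(x)-\mu(x)$. These span a nonzero ideal of $\mathfrak s$, hence all of $\mathfrak s$. This contradicts $\mu(y_2)\ne0$.

**(c) Conclusion.**

Each simple ideal of $\mathfrak g$ therefore lies in a single $\mathfrak{sp}(V_i)$. If $\zeta$ is central in $\mathfrak g$, each block $\zeta|_{V_i}$, extended by zero, commutes with $\mathfrak g$ and so lies in $\mathfrak g$ by saturation. Thus $\mathfrak g=\bigoplus_i(\mathfrak g\cap\mathfrak{sp}(V_i))$, and $G$ is the corresponding product.

Let $c_i$ be the projection of $c$ to $V_i$. Orbits in $V$ are products of orbits in the $V_i$. So $c_i$ consists of vectors with closed orbits, and the tangent spaces to these orbits agree on a dense subset of $c_i$. By finiteness, $\dim c_i\le\dim V_i/\!\!/G^i$. On the other hand,

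$$\sum_i\dim c_i\ \ge\ \dim c\ =\ \sum_i\dim V_i/\!\!/G^i.$$

So equality holds for each $i$, and $c_i$ is a Cartan subspace of $V_i$. ∎
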